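\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amscd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\rk}{{\rm rank}}
\newcommand{\sEnd}{{\mathcal E}{\rm nd}}

\title[Strict Arakelov inequalities by a double covering]
{Strict Arakelov inequalities for families of $n$-folds by means of a double covering}
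\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the strict Arakelov inequality of Viehweg and Zuo for semi-stable families over a curve. A subsheaf of $f_*\omega_{X/Y}$ reaching the Arakelov bound determines a relative bicanonical form. Taking its square root and applying the Cauchy--Schwarz inequality on one fibre shows that the subsheaf has rank one. The argument is the same in all dimensions.
\end{abstract}
\maketitle

\section*{Introduction}
\renewcommand{\thetheorem}{\arabic{theorem}}

Consider a morphism $f:X\to Y$ with connected fibres from a complex projective manifold of dimension $n+1\geq 2$ onto a non-singular curve. Fix a finite set $S\subset Y$ such that $f$ is smooth over $U=Y\setminus S$, and put $V=f^{-1}(U)$. We call $f$ a \emph{family of $n$-folds} if $\Delta=f^{-1}(S)_{\rm red}$ is a normal crossing divisor and if $R^nf_*\C_V$ has unipotent local monodromies. We abbreviate
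$$
\sK=\Omega^1_Y(\log S)\qquad\mbox{and}\qquad \omega=\Omega^n_{X/Y}(\log\Delta).
$$
Semi-stable families are the main examples, and for them $\omega=\omega_{X/Y}$.

The first strict Arakelov inequalities concern curves. For a non-isotrivial semi-stable family of genus $g\geq2$, Tan \cite{Tan} proved that $\deg(f_*\omega)<\frac g2\cdot\deg(\sK)$. Viehweg and Zuo \cite{VZ3} sharpened this and extended it to certain families of higher dimension. We will obtain their results from the following statement.

\begin{theorem}\label{in.1}
Let $f:X\to Y$ be a family of $n$-folds and let $\sA\subset f_*\omega$ be a coherent subsheaf with $\rk(\sA)\geq 2$. Assume that $\deg(\sK)>0$, which is automatic if $\deg(\sA)>0$. Then
$$
\deg(\sA)<\frac n2\cdot\rk(\sA)\cdot\deg(\sK).
$$
\end{theorem}

For semi-stable $f$ one has $f_*\omega_{X/Y}=\sA\oplus\sB$ with $\sA$ ample and $\sB$ flat \cite{Kol}. The main theorem of \cite{VZ3} is about this sheaf $\sA$.

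\begin{corollary}[{\cite[Theorem 1]{VZ3}}]\label{in.2}
Let $f$ be semi-stable and non-isotrivial, and let $\sA$ be the ample part of $f_*\omega_{X/Y}$. Suppose that one of the following holds:
\begin{enumerate}
\item[a.] The map $X\dashrightarrow\BP(\sA)$ given by $f^*\sA\to\omega_{X/Y}$ is birational onto its image.
\item[b.] $n=1$ and $\rk(\sA)\geq2$.
\end{enumerate}
Then $\deg(f_*\omega_{X/Y})=\deg(\sA)<\frac n2\cdot\rk(\sA)\cdot\deg(\sK)$.
\end{corollary}

There is also a version for sub variations of Hodge structures.

\begin{corollary}\label{in.3}
Let $f$ be a family of $n$-folds and let $(G,\theta)$ be the logarithmic Higgs bundle of a complex sub variation of Hodge structures $\V\subset R^nf_*\C_V$. If $\rk(G^{n,0})\geq2$, the Griffiths-Yukawa coupling $\theta^n:G^{n,0}\to G^{0,n}\otimes\sK^n$ is not an isomorphism.
\end{corollary}

This contains \cite[Theorem 6]{VZ3}, where it is assumed in addition that $n=1$ or that the image of $X$ in $\BP(G^{n,0})$ is not isotrivial. Our normal crossing condition on $\Delta$ is harmless here, since it can be achieved by blowing up.

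The proof in \cite{VZ3} studies the multiplication maps $S^\nu(\sA)\to f_*\omega^\nu$ for large $\nu$. If the image of $X$ in $\BP(\sA)$ varies, the Arakelov equality produces a pluricanonical section, which is then excluded by a cyclic covering. For curves the remaining case requires an analysis of ruled surfaces, of fields of definition of local systems, and results on Teichm\"uller curves from \cite{McM} and \cite{Moe}. Lu, Yang and Zuo \cite{LYZ} extended part a) to subsheaves of $f_*\omega^\nu$, and conjectured that for fibres of general type rank at least two is sufficient.

Hu, L\"u and Zuo recently proved this conjecture, for all $\nu$ and without any condition on the Kodaira dimension \cite[Theorem A]{HLZ}. So for semi-stable families Theorem \ref{in.1} is their case $\nu=1$, and what we contribute is the proof. They construct a pencil on a fibre power of $X$ and compare fibrewise norms of pluricanonical forms with the Poincar\'e metric. They also need a refined Arakelov inequality for variations whose Hodge norm extends real analytically across additional singular points. Our argument avoids all these steps, as well as Teichm\"uller theory. Besides the standard description of Hodge bundles and semi-stable reduction, it only uses the polystability of the Higgs bundle of a variation of Hodge structures. We do not treat $\nu>1$.

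The idea is the following. In Section \ref{ex} we show that $\theta^n$ multiplies the lengths of all vectors in a fibre of $\sA$ by the same factor, whenever $\sA$ reaches the Arakelov bound. Scale the tangent vector so that this factor is one, choose an orthonormal basis $a_1,\ldots,a_r$ of the fibre of $\sA$, and write $\theta^na_j=\bar b_j$. The bicanonical form $q=\sum a_jb_j$ comes from a global section of $\omega^2\otimes f^*\sK^{-n}$. On the double covering of Section \ref{do}, the form $\sqrt q$ reaches the Arakelov bound as well, so $\theta^n$ preserves its length. This gives the first inequality in
$$
r\ \leq\ \int\Big|\sum_j a_jb_j\Big|\ \leq\ \frac12\sum_j\big(\|a_j\|^2+\|b_j\|^2\big)\ =\ r.
$$
In Section \ref{pr} we observe that the second one is strict for $r\geq2$.

Several ingredients have known sources. The degree count in Proposition \ref{ex.3} follows \cite[Section 1]{VZ3} and \cite[Lemma 3.3]{Vie}. Part d) of that proposition is a metric form of the structure theorem \cite[Proposition 3.4]{VZ2}; compare also \cite[Section 2.2]{HLZ}. Lemma \ref{do.3} is a form of the comparison map of \cite{VZ1} (see also \cite[Proposition 2.4]{LYZ}). For curves, a section like $q$ occurs in \cite[Section 2]{VZ3}, and Proposition \ref{do.1} is a counterpart of Royden's Schwarz lemma for the Teichm\"uller metric \cite{Roy}. The use of the equality case of the Cauchy--Schwarz inequality is modelled on Forni's proof of the spectral gap for the Hodge bundle (\cite{For}, see also \cite[Section 2]{FMZ}).

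\section{Extremal subsheaves}\label{ex}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}

We start with the standard facts to be used. The Deligne extension \cite{Del} of a polarized variation of Hodge structures with unipotent local monodromies is filtered by subbundles \cite{Sch}. The graded bundle $E$ carries the Higgs field $\theta:E\to E\otimes\sK$, and this construction commutes with duals and tensor products. For $y\in U$ and $v\in T_yY$ we write $\theta_v$ for the induced endomorphism of the fibre $E_y$, and $\theta_v^*$ for its adjoint with respect to the Hodge metric.

\begin{theorem}[Simpson {\cite[Section 6]{Sim}}]\label{ex.1}
Let $H\subset E$ be a coherent subsheaf with $\theta(H)\subset H\otimes\sK$. Then $\deg(H)\leq0$. If $\deg(H)=0$, then $E=H\oplus H^\perp$ for a $\theta$-invariant subbundle $H^\perp$, which over $U$ is the orthogonal complement of $H$. In particular $H_y$ is then stable under $\theta_v^*$.
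\end{theorem}

We will also apply this to $\sEnd(E)$, where the Higgs field is $[\theta_v,\,\cdot\,]$ and its adjoint is $[\theta_v^*,\,\cdot\,]$.

From now on $(E,\theta)$ belongs to $R^nf_*\C_V$, polarized by means of the Lefschetz decomposition. By \cite{St1}, \cite{St2} and \cite{Kat} one has $E^{p,n-p}=R^{n-p}f_*\Omega^p_{X/Y}(\log\Delta)$, and $\theta$ is given by the edge morphisms of the sequences of vector bundles
\begin{equation}\label{eq.1}
0\to f^*\sK\otimes\Omega^{p-1}_{X/Y}(\log\Delta)\to\Omega^p_X(\log\Delta)\to\Omega^p_{X/Y}(\log\Delta)\to0.
\end{equation}
In particular $E^{n,0}=f_*\omega$. On a smooth fibre $F$ put
$$
(b,\xi)=i^{n^2}\int_Fb\wedge\xi\qquad\mbox{for}\quad b\in H^{n,0}(F),\ \xi\in H^{0,n}(F).
$$
By Poincar\'e duality this pairing identifies $E^{n,0}$ with the dual of $E^{0,n}$ on all of $Y$. In these two bidegrees the Hodge metric is determined by
\begin{equation}\label{eq.2}
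\langle\xi,\bar b\rangle=(b,\xi)\qquad\mbox{and}\qquad\|b\|^2=\|\bar b\|^2=(b,\bar b).
\end{equation}

The double covering will have more singular fibres than $f$. To be able to ignore them, we allow a subsheaf of $\sK$ in the next definition.

\begin{definition}\label{ex.2}
Let $\sN\subset\sK$ be an invertible subsheaf of degree $d>0$, equal to $\sK$ over $U$. A subsheaf $\sA\subset E^{n,0}$ is \emph{$\sN$-admissible} if $\theta^k(\sA)\subset E^{n-k,k}\otimes\sN^k$ for all $k$. It is \emph{$\sN$-extremal} if moreover $\deg(\sA)=\frac n2\cdot\rk(\sA)\cdot d$.
\end{definition}

Subsheaves and sums of $\sN$-admissible sheaves are $\sN$-admissible, and every subsheaf of $E^{n,0}$ is $\sK$-admissible.

\begin{proposition}\label{ex.3}
Let $\sA$ be $\sN$-admissible of rank $r>0$.
\begin{enumerate}
\item[a.] $\deg(\sA)\leq\frac n2\cdot r\cdot d$.
\end{enumerate}
If $\sA$ is $\sN$-extremal, one has in addition:
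\begin{enumerate}
\item[b.] The sum of $\sA$ and any other $\sN$-extremal sheaf is $\sN$-extremal.
\item[c.] $\sA$ is a subbundle, and $\theta^n$ maps $\sA\otimes\sN^{-n}$ isomorphically onto an orthogonal direct factor of $E^{0,n}$.
\item[d.] For $y\in U$ and $0\neq v\in T_yY$ there is some $c>0$ with $\|\theta_v^na\|=c\cdot\|a\|$ for all $a\in\sA_y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_k$ be the image of $\theta^k:\sA\otimes\sN^{-k}\to E^{n-k,k}$. The sheaf $H=\bigoplus_{k=0}^nH_k$ is $\theta$-invariant, and so is the kernel of the surjection $\theta:H_k\to H_{k+1}\otimes\sN$. Both have non-positive degree by Theorem \ref{ex.1}. Hence
$$
\deg(H_k)\leq\deg(H_{k+1})+\rk(H_{k+1})\cdot d\leq\deg(H_{k+1})+r\cdot d,
$$
and $\deg(\sA)\leq\deg(H_k)+k\cdot r\cdot d$. Taking the mean over $k=0,\ldots,n$ gives a). Part b) follows from a), applied to the sum and the intersection, since
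$$
\deg(\sA+\sA')+\deg(\sA\cap\sA')=\deg(\sA)+\deg(\sA').
$$
If $\sA$ is extremal, all inequalities used for a) are equalities. So $\deg(H)=0$, and all $H_k$ have rank $r$, which means that $H_k\cong\sA\otimes\sN^{-k}$. Theorem \ref{ex.1} gives $E=H\oplus H^\perp$, and this proves c).

For d) take a local generator $v$ of $\sN^{-1}$ and let $x:H_k\to H_{k+1}$ be the contraction of $\theta|_H$ with $v$. Define $h$ and $e$ on $H$ by
$$
h(x^ka)=(n-2k)\cdot x^ka,\qquad e(x^ka)=k(n+1-k)\cdot x^{k-1}a
$$
for local sections $a$ of $\sA$, and extend $x$, $h$ and $e$ by zero on $H^\perp$. Then
$$
[x,h]=2x\qquad\mbox{and}\qquad[x,e]=-h.
$$
Multiplying $v$ by a unit $u$ replaces $(x,h,e)$ by $(ux,h,u^{-1}e)$. So these three endomorphisms span a globally defined subsheaf
$$
\sS\cong\sN^{-1}\oplus\sO_Y\oplus\sN
$$
of $\sEnd(E)$. It has degree zero, and by the commutator relations it is invariant under the Higgs field. By Theorem \ref{ex.1} the fibre $\sS_y$ at $y\in U$ is stable under $[\theta_v^*,\,\cdot\,]$. The $H_k$ are mutually orthogonal, so $h$ is self-adjoint, and $\sS_y$ contains
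$$
[\theta_v^*,h]=[x^*,h]=-2x^*.
$$
Since $x^*$ maps $H_k$ to $H_{k-1}$, it follows that $x^*=\gamma\cdot e$ for a scalar $\gamma$. Therefore
$$
\|x^na\|^2=\gamma^n\cdot\langle e^nx^na,a\rangle=\gamma^n\cdot(n!)^2\cdot\|a\|^2\qquad\mbox{for all }a\in\sA_y.
$$
The factor is positive, because $x^n$ is injective on $\sA_y$.
\end{proof}

The following well known fact takes care of the sign of $\deg(\sK)$.

\begin{lemma}\label{ex.4}
If $\theta\neq0$, then $\deg(\sK)>0$.
\end{lemma}

\begin{proof}
$\theta$ embeds $\sK^{-1}$ in $\sEnd(E)$, and the Higgs field vanishes on the image. So $\deg(\sK)\geq0$. If the degree were zero, $[\theta_v^*,\theta_v]$ would be a multiple of $\theta_v$ by Theorem \ref{ex.1}, hence zero, as it preserves the grading. Being normal and nilpotent, $\theta_v$ would vanish for all $v$.
\end{proof}

\section{The double covering}\label{do}

Tensor the sequences (\ref{eq.1}) with $\omega^{-1}$. Starting with the section $1$ of $\Omega^n_{X/Y}(\log\Delta)\otimes\omega^{-1}=\sO_X$ and applying $k$ edge morphisms, one obtains the iterated Kodaira-Spencer class
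$$
\kappa_k\in H^0\big(Y,R^kf_*(\Omega^{n-k}_{X/Y}(\log\Delta)\otimes\omega^{-1})\otimes\sK^k\big).
$$
For $y\in U$, $F=f^{-1}(y)$ and $v\in T_yY$, evaluating $\kappa_n$ on $v^n$ gives a class $\kappa_v\in H^n(F,\omega_F^{-1})$. For $s\in H^0(F,\omega_F^2)$ the product $s\cdot\kappa_v$ has type $(n,n)$, and we put
$$
\lambda_v(s)=i^{n^2}\int_Fs\cdot\kappa_v.
$$
If locally $s=\phi\cdot(dz)^2$ with $dz=dz_1\wedge\cdots\wedge dz_n$, then $|s|$ denotes the volume form $|\phi|\cdot i^{n^2}dz\wedge d\bar z$. Thus $\int_F|a^2|=\|a\|^2$ for a holomorphic $n$-form $a$.

\begin{proposition}\label{do.1}
Assume that $\deg(\sK)>0$, that $\sA\neq0$ is $\sK$-extremal, and let $q\in H^0(X,\omega^2\otimes f^*\sK^{-n})$. For a general point $y\in U$ choose $v\in T_yY$ such that $\theta_v^n$ is isometric on $\sA_y$, and write $q|_F=q_v\otimes v^n$. Then
$$
|\lambda_v(q_v)|\leq\int_F|q_v|.
$$
\end{proposition}

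Such a vector $v$ exists by \ref{ex.3}, d). Before giving the proof we describe how the Higgs field behaves under coverings.

\begin{setup}\label{do.2}
Consider a commutative diagram
$$
\begin{CD}
Z @>\pi>> X\\
@VgVV @VVfV\\
Y' @>\varphi>> Y
\end{CD}
$$
with $\varphi$ finite and $\pi$ surjective. Here $g$ is a family of $n$-folds with respect to a finite set $S'\subset Y'$, which contains $\varphi^{-1}(S)$ and the ramification points of $\varphi$. The objects attached to $g$ are marked by a prime. Pulling back differential forms gives inclusions
$$
\varphi^*\sK\subset\sK'\qquad\mbox{and}\qquad g_*\pi^*\omega\subset g_*\omega'=E'^{\,n,0}.
$$
\end{setup}

\begin{lemma}\label{do.3}
For a local section $\eta$ of $g_*\pi^*\omega$ one has $\theta'^{\,k}(\eta)=\eta\cdot\pi^*\kappa_k$, and this lies in $E'^{\,n-k,k}\otimes\varphi^*\sK^k$.
\end{lemma}

\begin{proof}
Over the open subset of $Y'$ where $\eta$ is defined, the product with $\eta$ is induced by
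$$
\pi^*\big(\Omega^p_{X/Y}(\log\Delta)\otimes\omega^{-1}\big)\longrightarrow\Omega^p_{Z/Y'}(\log\Delta'),\qquad\alpha\otimes u\longmapsto u(\eta)\cdot\pi^*\alpha.
$$
The same formula makes sense for absolute logarithmic forms. Together with $\varphi^*\sK\subset\sK'$ it defines a morphism from the pullback of $(\ref{eq.1})\otimes\omega^{-1}$ to the sequence (\ref{eq.1}) for $g$. For $p=n$ the section $1$ is sent to $\eta$. The lemma follows, since edge morphisms commute with pullbacks and with morphisms of exact sequences.
\end{proof}

For $Z=X$ the lemma says that $\theta_v^na=a\cdot\kappa_v$. Hence
\begin{equation}\label{eq.3}
(b,\theta_v^na)=\lambda_v(ab)\qquad\mbox{for}\quad a,b\in H^0(F,\omega_F).
\end{equation}

\begin{proof}[Proof of Proposition \ref{do.1}]
We may assume that $q\neq0$. On a covering $Y_1\to Y$ of even degree, the pullback of $\sK^n$ has a square root. Then the equation $\eta^2=q$ defines a double covering of $X\times_YY_1$. Take one of its irreducible components, and apply desingularization, Stein factorization and semi-stable reduction \cite{KKMS}. The result is a diagram as in \ref{do.2}, an invertible sheaf $\sL$ on $Y'$ with $\sL^2=\varphi^*\sK^n$, and a section
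$$
\eta\in H^0(Z,\pi^*\omega\otimes g^*\sL^{-1})\qquad\mbox{with}\qquad\eta^2=\pi^*q.
$$
Pullback and multiplication by $\eta$ embed $\varphi^*\sA$ and $\sL$ in $g_*\pi^*\omega$. Put $\sN=\varphi^*\sK$. Both subsheaves are $\sN$-admissible by Lemma \ref{do.3}, and both have slope $\frac n2\cdot\deg(\sN)$. By \ref{ex.3}, b), applied to $g$, their sum $\sA'$ is $\sN$-extremal.

Since $y$ is general, there is a point $y'\in Y'\setminus S'$ over $y$ such that $F'=g^{-1}(y')\to F$ is generically finite, of degree $m\geq1$. Let $v'\in T_{y'}Y'$ be the lifting of $v$. One has $\theta_{v'}'^{\,n}(\pi^*a)=\pi^*(\theta_v^na)$, and $\pi^*$ multiplies the norms (\ref{eq.2}) by $\sqrt m$. So $\theta_{v'}'^{\,n}$ is isometric on the non-zero subspace $\pi^*\sA_y$ of $\sA'_{y'}$. By \ref{ex.3}, d), it is isometric on all of $\sA'_{y'}$.

Trivializing $\sL^{-1}_{y'}$ by a square root of $v^n$, the section $\eta$ gives an $n$-form $\eta_v\in\sA'_{y'}$ with $\eta_v^2=\pi^*q_v$. Lemma \ref{do.3} shows that
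$$
(\eta_v,\theta_{v'}'^{\,n}\eta_v)=i^{n^2}\int_{F'}\pi^*(q_v\cdot\kappa_v)=m\cdot\lambda_v(q_v),
$$
and by (\ref{eq.2}) the absolute value of the left hand side is at most
\[
\|\eta_v\|\cdot\|\theta_{v'}'^{\,n}\eta_v\|=\|\eta_v\|^2=m\cdot\int_F|q_v|.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{in.1}}\label{pr}

\begin{proof}[Proof of Theorem \ref{in.1}]
If $\deg(\sA)>0$, then $\theta\neq0$ by Theorem \ref{ex.1}, and $\deg(\sK)>0$ by Lemma \ref{ex.4}. In view of \ref{ex.3}, a), it remains to exclude a $\sK$-extremal sheaf $\sA$ of rank $r\geq2$.

By \ref{ex.3}, c), the orthogonal projection onto the image of $\theta^n$ defines a morphism $E^{0,n}\to\sA\otimes\sK^{-n}$ on $Y$. By duality this is a section of $\sA\otimes f_*\omega\otimes\sK^{-n}$, and multiplication of forms turns it into a section
$$
q\in H^0(X,\omega^2\otimes f^*\sK^{-n}).
$$
Choose $y$ and $v$ as in Proposition \ref{do.1}, and an orthonormal basis $a_1,\ldots,a_r$ of $\sA_y$. Define $b_j\in H^0(F,\omega_F)$ by $\bar b_j=\theta_v^na_j$. The $\bar b_j$ form an orthonormal basis of $\theta_v^n(\sA_y)$. So by (\ref{eq.2}) the projection is $\xi\mapsto\sum_j(b_j,\xi)\cdot\bar b_j$, and the value at $y$ of our section is $\sum_ja_j\otimes b_j\otimes v^n$. Using (\ref{eq.3}) one finds
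$$
q_v=\sum_ja_jb_j\qquad\mbox{and}\qquad\lambda_v(q_v)=\sum_j(b_j,\bar b_j)=r.
$$
Now Proposition \ref{do.1} gives
$$
r\ \leq\ \int_F\Big|\sum_ja_jb_j\Big|\ \leq\ \frac12\sum_j\int_F\big(|a_j^2|+|b_j^2|\big)\ =\ r.
$$
In a chart write $a_j=\alpha_j\,dz$ and $b_j=\beta_j\,dz$. The second inequality is the integral of
$$
\Big|\sum_j\alpha_j\beta_j\Big|\leq\frac12\sum_j\big(|\alpha_j|^2+|\beta_j|^2\big),
$$
so by continuity this is an equality at each point. The vectors $(\beta_j)$ and $(\bar\alpha_j)$ are therefore proportional at each point, and away from the zeros of $a_1b_1$ one has
$$
b_2/b_1=\overline{a_2/a_1}.
$$
Hence $a_2/a_1$ is holomorphic and anti-holomorphic there. As $F$ is connected, it is constant. This contradicts the linear independence of $a_1$ and $a_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{in.2}]
In case a) the fibres of $\BP(\sA)\to Y$ have dimension at least $n\geq1$, so $\rk(\sA)\geq2$ in both cases. Since $\sA$ is ample, $\deg(\sA)>0$ and Theorem \ref{in.1} applies. The flat summand $\sB$ has degree zero.
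\end{proof}

\begin{proof}[Proof of Corollary \ref{in.3}]
Suppose that $\theta^n:G^{n,0}\to G^{0,n}\otimes\sK^n$ is an isomorphism and that $r=\rk(G^{n,0})\geq2$. Then $\deg(\sK)>0$ by Lemma \ref{ex.4}. The polarization identifies the conjugate sub variation $\overline{\V}\subset R^nf_*\C_V$ with the dual of $\V$. So its $(n,0)$ part is a subsheaf $\sA$ of $f_*\omega$ with
$$
\sA\cong(G^{0,n})^\vee\cong(G^{n,0})^\vee\otimes\sK^n.
$$
Then $\deg(G^{n,0})+\deg(\sA)=n\cdot r\cdot\deg(\sK)$, whereas by Theorem \ref{in.1} each of the two summands is strictly smaller than $\frac n2\cdot r\cdot\deg(\sK)$.
\end{proof}

\end{document}
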